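\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\bK}{\mathbf K}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\large\bf The Prevalence of Positive Curvature\\[.2cm]
on the Riemannian Manifolds of Landmarks}
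\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the sign of the sectional curvature of a typical 2-plane on the manifold of $N$ landmarks in $D$ dimensions, when $N$ is large and all points carry momentum. This is the main question left open by Micheli, Michor and Mumford. For the Bessel (Sobolev) kernels and every configuration in a fixed ball, almost all 2-planes have nearly the same strictly negative curvature, and the proportion of positively curved planes is exponentially small in $N$. For the same kernels the Morse index of a geodesic is bounded in terms of its length alone. For the Gaussian kernel and $D\ge2$, every sufficiently dense configuration has negative scalar curvature, yet positive curvature can occupy a fixed fraction of all planes. For widely and evenly spaced landmarks the picture is reversed: with either type of kernel, the proportion of positively curved planes tends to one. The results on typical planes rest on a formula for scalar curvature in terms of the kernel.
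\end{abstract}

\section{Introduction}
Much of shape analysis compares two shapes by the cost of the cheapest deformation that carries one to the other. The deformations are diffeomorphisms of the ambient space, their cost is measured by a right-invariant metric, and the shapes thereby become the points of a Riemannian manifold \cite{JM,Y}. The sign of its curvature matters in practice. Negative curvature makes geodesics spread apart, whereas positive curvature refocuses them and can give a matching problem several solutions.

In computations a shape is usually a large finite set of points, so the basic example is the manifold of landmarks
$$
\cL=\cL^N(\R^D):=\big\{(q^1,\dots,q^N)\,\big|\,q^a\in\R^D,\ q^a\ne q^b\text{ if }a\ne b\big\}.
$$
It has dimension $n=ND$, and its cometric is the matrix $K(q^a-q^b)$ of a kernel $K$. Micheli, Michor and Mumford \cite{MMM} computed its sectional curvature and found both signs when two landmarks carry momentum. They closed by asking how prevalent positive curvature is when \emph{all} points carry momentum, whether it can be measured by an index, and how the geometry depends on the kernel and on the spacing of the points. Their formula has since been extended to spaces of submanifolds \cite{MMM2}, and geodesic and stochastic completeness have been studied for every $N$ \cite{HPS,HS}. To our knowledge the question of prevalence has remained open.

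How should one count curved planes? The 2-planes in $T_q\cL$ carry a unique probability measure invariant under the orthogonal group of the metric. We write $p_+(q)$ and $p_-(q)$ for the measures of the positively and the negatively curved planes, and study them for the two types of kernel singled out in \cite{MMM}.

Our main result concerns the \emph{Bessel kernels} of order $s>\frac D2+1$. For \emph{every} configuration in a fixed ball, however clustered,
$$
p_+(q)\le 2e^{-cN}.
$$
In fact the curvature of a random plane concentrates at a negative number $-\kappa(q)$, which is given by the rate at which deformations of $\R^D$ change the Riemannian volume of $\cL$ (Theorem~\ref{th:bessel}). On the real line we find its limit explicitly. Positive curvature is also scarce along geodesics: the number of conjugate points on a geodesic of length $L$ is at most $CL^4e^{CL}$, whatever the number and the position of the landmarks (Theorem~\ref{th:morse}).

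Both the kernel and the density matter. For the \emph{Gaussian kernel} in dimension $D\ge2$ the scalar curvature of $N$ points in a fixed ball is at most $-\exp(cN^{1/D})$ when $N$ is large (Theorem~\ref{th:gauss}). Nevertheless there are such configurations for which both $p_+$ and $p_-$ stay bounded away from zero (Theorem~\ref{th:persist}). For \emph{widely separated} landmarks, such as a cubic grid with a large fixed spacing, both types of kernel give $p_+\ge1-C/N$ (Theorem~\ref{th:sparse}).

The expectation that curvature is mostly negative goes back to Arnold's work on ideal fluids \cite{A}. Averages of curvature have been computed in that setting by Lukatskii \cite{L} and, through matrix approximations, more recently (see \cite{IS} and its references). Sobolev metrics on diffeomorphism groups typically have curvature of both signs \cite{KLMP}. Misio\l ek and Preston \cite{MP} proved that their exponential maps are Fredholm when the order is high enough. We borrow from that work the idea of treating the second variation as a compact perturbation of a positive form, and make it uniform in $N$. The leading term of our formula for scalar curvature is analogous to the term that non-unimodularity contributes on a homogeneous space \cite[Chapter~7]{B}.

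In section~\ref{s:prel} we recall the metric and the curvature formula of \cite{MMM}, and in section~\ref{s:scal} we take its trace. Sections~\ref{s:bessel} and~\ref{s:gauss} treat the Bessel and Gaussian kernels, and section~\ref{s:sparse} treats widely separated points.

\section{Landmark Manifolds and their Curvature}\label{s:prel}
\subsection{Kernels and metrics}
We write $K(x)=\int e^{ix\cdot\xi}\mu(\xi)\,d\xi$ and $\ip\xi:=(1+|\xi|^2)^{1/2}$. Our kernels are normalized by $K(0)=1$ and are of one of two types:
\par\smallskip\noindent{\bf (B)} the Bessel kernels, $\mu(\xi)=c_s\ip\xi^{-2s}$, with $s>\frac D2+1$ real;
\par\noindent{\bf (G)} the Gaussian kernel $K(x)=e^{-|x|^2/2}$, for which $\mu(\xi)=(2\pi)^{-D/2}e^{-|\xi|^2/2}$.
\par\smallskip\noindent
All of them are $C^2$, and other widths or amplitudes give homothetic metrics. Positive constants $c,C$ depend only on $D$ and $K$, and may change from line to line. Let $\cH$ be the Hilbert space of real functions $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$ with $\|f\|^2=\int|\hat f|^2/\mu<\infty$. Its reproducing kernel is $K$, and $V:=\cH^D$ is the space of admissible vector fields.

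\begin{notation}
Fix $q\in\cL$. We put $K^{ab}:=K(q^a-q^b)$, and likewise for derivatives of $K$; also $\bK:=(K^{ab})$ and $A:=\bK^{-1}$. Let $H\subset\cH$ be the space of functions $h=\sum_ah_aK(\cdot-q^a)$. Such a function is determined either by its \emph{momenta} $h_a$ or by its values $h(q^a)$. Any function $y$ defined at the landmarks is identified with the element of $H$ that has the same values, so that
$$
\ip{h,y}=\sum_ah_ay(q^a),\qquad \|y\|_q^2=\sum_{a,b}A_{ab}\,y(q^a)\overline{y(q^b)},\qquad\|y\|_q\le\|y\|_{\cH}.
$$
Both $T_q\cL$ and $T_q^*\cL$ are identified with $H^D\subset V$. An element $\alpha$ has momenta $\alpha_a\in\R^D$, velocities $\alpha(q^a)\in\R^D$, and Riemannian norm $|\alpha|^2=\sum K^{ab}\alpha_a\cdot\alpha_b$. We denote by $E_1,\dots,E_n$ an orthonormal basis of $H^D$ and by $e_1,\dots,e_D$ the standard basis of $\R^D$. Unless stated otherwise, sums over $\varphi,\psi,h$ run over an orthonormal basis of $H$. Then
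\begin{equation}\label{cov}
\sum_hh_ah_b=A_{ab},\qquad\sum_hh_ah(q^b)=\delta_{ab},\qquad\sum_hh(q^a)h(x)=K(x-q^a).
\end{equation}
Finally, put $\tilde h(\xi):=\sum_ah_ae^{-i\xi\cdot q^a}$. The map $h\mapsto f_h:=\sqrt\mu\,\tilde h$ is an isometry into $L^2(\R^D)$. For an even function $k$ with $\hat k\in L^1$ we set
\begin{equation}\label{bracket}
[k]:=\sum_{a,b}A_{ab}\,k(q^a-q^b)=\int\hat k\,B,\qquad\text{where}\quad B(\xi):=\sum_h|\tilde h(\xi)|^2=\|e^{-i\xi\cdot x}\|_q^2 .
\end{equation}
In particular $\int B\mu=[K]=N$.
\end{notation}

\subsection{Mario's formula and random 2-planes}
The first and second derivatives of the cometric are
\begin{align*}
T(w;\alpha,\beta)&:=\sum_{a,b}(\alpha_a\cdot\beta_b)\,\nabla K^{ab}\cdot\big(w(q^a)-w(q^b)\big),\\
Q(v,w;\alpha,\beta)&:=\sum_{a,b}(\alpha_a\cdot\beta_b)\,\nabla^2K^{ab}\big(v(q^a)-v(q^b),\,w(q^a)-w(q^b)\big).
\end{align*}
The \emph{landmark derivative} and the \emph{mixed force} are the elements $\sD(\alpha,\beta):=T(\alpha;\beta,\cdot)$ and $\sF(\alpha,\beta):=\frac12T(\cdot\,;\alpha,\beta)$ of $H^D$. By \cite[Theorem~9]{MMM}, the numerator of the sectional curvature $\mathcal K$ is $R(\alpha,\beta)=R_1+R_2+R_3+R_4$, with
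\begin{equation}\label{mario}
\begin{aligned}
R_1&=\tfrac12Q(\beta,\beta;\alpha,\alpha)+\tfrac12Q(\alpha,\alpha;\beta,\beta)-Q(\alpha,\beta;\alpha,\beta),\\
R_2&=\ip{\sD(\alpha,\alpha),\sF(\beta,\beta)}+\ip{\sD(\beta,\beta),\sF(\alpha,\alpha)}-\ip{\sD(\alpha,\beta)+\sD(\beta,\alpha),\sF(\alpha,\beta)},\\
R_3&=|\sF(\alpha,\beta)|^2-\ip{\sF(\alpha,\alpha),\sF(\beta,\beta)},\\
R_4&=-\tfrac34|\sD(\alpha,\beta)-\sD(\beta,\alpha)|^2 .
\end{aligned}
\end{equation}
Two independent standard Gaussian vectors $\alpha,\beta\in H^D$ span a uniformly distributed plane. Hence $p_\pm=\mathbb P(\pm R>0)$, and the scalar curvature is $\Scal=\sum_{i,j}R(E_i,E_j)=\E R$. The mean of $\mathcal K$ over all planes is $\Scal/(n(n-1))$.

\section{Scalar Curvature in terms of the Kernel}\label{s:scal}
A vector field $w\in V$ moves the landmarks, and so defines a vector field on $\cL$. The Riemannian volume has density $(\det\bK)^{-D/2}$, so the Riemannian divergence of this field at $q$ is
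$$
\dv_q(w)=\delta(w)-\tfrac12m(w),\qquad\delta(w):=\sum_a\dv w(q^a),\qquad m(w):=D\,\partial_w\log\det\bK .
$$
We regard these bounded functionals as elements of $V$. Note that $m=\sum_jT(\cdot\,;E_j,E_j)\in H^D$, and that $\|\delta\|^2=-\sum_{a,b}\Delta K^{ab}\le CN^2$. We also put
$$
|T|^2:=\sum_{i,j,k}T(E_i;E_j,E_k)^2,\qquad\Theta:=\sum_{i,j,k}T(E_i;E_j,E_k)\,T(E_j;E_i,E_k),
$$
so that $|\Theta|\le|T|^2$.

\begin{theorem}\label{th:scal}
The scalar curvature of $\cL^N(\R^D)$ is
\begin{equation}\label{scal}
\boxed{\;\Scal=-\|\dv_q\|^2+2D\big[(1-K)\Delta K\big]-\tfrac54|T|^2+\tfrac12\Theta-N\Delta K(0).\;}
\end{equation}
\end{theorem}
\begin{proof}
We average the four terms of \eqref{mario}, using \eqref{cov} in each component. The covariance of $\beta(q^a)-\beta(q^b)$ is $2(1-K^{ab})$ times the identity, so $\E Q(\beta,\beta;\alpha,\alpha)=2D[(1-K)\Delta K]$. For $a\ne b$ we have
$$
\E\,\alpha_{ak}\big(\alpha_l(q^a)-\alpha_l(q^b)\big)=\delta_{kl},\qquad\E\,\beta_{bk}\big(\beta_l(q^a)-\beta_l(q^b)\big)=-\delta_{kl}.
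$$
Therefore $\E R_1=2D[(1-K)\Delta K]+\sum_{a\ne b}\Delta K^{ab}$.

Let $\nu:=\E\sD(\alpha,\alpha)$. The first of the two identities above gives $\ip{\nu,\gamma}=\sum_{a,b}\nabla K^{ab}\cdot\gamma_b=\delta(\gamma)$ for $\gamma\in H^D$. Thus $\nu$ is the projection of $\delta$ to $H^D$, and $\ip{\nu,m}=\ip{\delta,m}$. Since $\E\sF(\alpha,\alpha)=m/2$, we find
$$
\E R_2=\ip{\nu,m}-\Theta,\qquad\E R_3=\tfrac14|T|^2-\tfrac14|m|^2,\qquad\E R_4=-\tfrac32|T|^2+\tfrac32\Theta .
$$
The sum is
\begin{equation}\label{scal2}
\Scal=\sum_{a\ne b}\Delta K^{ab}+\ip{\nu,m}-\tfrac14|m|^2+2D\big[(1-K)\Delta K\big]-\tfrac54|T|^2+\tfrac12\Theta ,
\end{equation}
and its first three terms add up to $-\|\delta-\frac12m\|^2-N\Delta K(0)$.
\end{proof}
\begin{remark}
For $N=2$ and $D=1$, formula \eqref{scal} gives twice the curvature found in \cite[Proposition~23]{MMM}, as it should.
\end{remark}

\section{Curvature for the Bessel Kernels}\label{s:bessel}
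In this section $K$ is of type (B). We shall see that the first term of \eqref{scal} has order $N^2$ in a bounded region, while the others are always $O(N)$.

\subsection{Many landmarks in a bounded region}
\begin{theorem}\label{th:bessel}
Let $N\ge3$ and $\kappa(q):=\|\dv_q\|^2/n^2$.
\par\noindent{\bf(a)} For every $q\in\cL$ we have $\kappa(q)\le C$ and $|\Scal+n^2\kappa(q)|\le CN$. The curvature $\mathcal K$ of a uniformly random 2-plane at $q$ satisfies
$$
\mathbb P\big(|\mathcal K+\kappa(q)|\ge t+C/N\big)\le2e^{-cNt^2},\qquad t>0 .
$$
{\bf(b)} If the landmarks lie in a ball of radius $\rho\ge1$ and $N\ge C\rho^{D+2}$, then $\kappa(q)\ge c\rho^{-D-2}$, the scalar curvature is negative, and
$$
\boxed{\;p_+(q)\le1-p_-(q)\le2\exp\big(-cN/\rho^{2D+4}\big).\;}
$$
\end{theorem}
Two lemmas are needed. The first is a commutator estimate in the spirit of \cite{KP}, measured in Hilbert--Schmidt norms.

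\begin{lemma}\label{le:mult}
For all $N$, all $q\in\cL$ and all $w,\alpha,\beta\in H^D$:
\begin{gather}
|T(w;\alpha,\beta)|\le C|w||\alpha||\beta|,\qquad|T|^2\le CN,\label{Tb}\\
\sum_{i,j}Q(E_i,E_j;\alpha,\beta)^2\le C|\alpha|^2|\beta|^2,\label{Qb}\\
\big|[(1-K)\Delta K]\big|\le CN.\label{trb}
\end{gather}
\end{lemma}
\begin{proof}
Put $\ell(\xi):=\ip\xi^{1-s}$, which belongs to $L^2$ because $s>\frac D2+1$. Recall that $\tilde\alpha=f_\alpha/\sqrt\mu$ and $\hat w=\sqrt\mu\,f_w$.

\smallskip\noindent$\bullet$ \emph{Estimate of $T$.} Inserting the Fourier integrals of $K$ and $w$ gives
\begin{equation}\label{Tf}
T(w;\alpha,\beta)=i\int_{\xi+\eta+\zeta=0}\big(\tilde\alpha(\xi)\cdot\tilde\beta(\eta)\big)\,\big(\xi\mu(\xi)+\eta\mu(\eta)\big)\cdot\hat w(\zeta).
\end{equation}
Write $a=\ip\xi$, $b=\ip\eta$, $d=\ip\zeta$. We claim that the multiplier of $f_\alpha,f_\beta,f_w$ satisfies
\begin{equation}\label{Tm}
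|\xi\mu(\xi)+\eta\mu(\eta)|\,a^sb^sd^{-s}\le C\big(\ell(\xi)+\ell(\eta)+\ell(\zeta)\big).
\end{equation}
By symmetry assume $a\le b$. If $d\le a/2$, then $b\le3a/2$. The function $\theta\mu(\theta)$ is odd, so the mean value theorem bounds the first factor by $Cda^{-2s}$, and the product by $C\ell(\zeta)$. If $d>a/2$, then $b\le3d$ and the first factor is at most $Ca^{1-2s}$, so the product is at most $C\ell(\xi)$.

Split the integral into three parts according to which of $\ell(\xi),\ell(\eta),\ell(\zeta)$ is largest. In the part where $\ell(\zeta)$ is largest, fix $\alpha$. What remains is a bilinear form in $(f_w,f_\beta)$ whose kernel is bounded by $C\ell(\zeta)|f_\alpha(-\zeta-\eta)|$. Its Hilbert--Schmidt norm, and hence its operator norm, is at most $C|\alpha|$. In the other two parts fix $w$ instead. This gives the first bound in \eqref{Tb}. The second follows by letting the fixed argument run over $E_1,\dots,E_n$.

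\smallskip\noindent$\bullet$ \emph{Estimate of $Q$.} Let $G(\theta):=\mu(\theta)\,\theta\otimes\theta$. It is even, and its derivatives of order $k\le2$ are $O(\ip\theta^{2-2s-k})$. As above,
$$
Q(v,w;\alpha,\beta)=-\int_{\xi+\eta+\zeta_1+\zeta_2=0}\big(\tilde\alpha(\xi)\cdot\tilde\beta(\eta)\big)\,\Omega\big(\hat v(\zeta_1),\hat w(\zeta_2)\big),
$$
where $\Omega:=G(\xi)+G(\eta)-G(\xi+\zeta_1)-G(\xi+\zeta_2)$. With $d_j=\ip{\zeta_j}$, we claim that
\begin{equation}\label{Qm}
|\Omega|\,\frac{a^sb^s}{d_1^sd_2^s}\le C\Big\{\ell(\zeta_1)\ell(\zeta_2)+\big(\ell(\zeta_1)+\ell(\zeta_2)\big)\big(\ell(\xi)+\ell(\eta)\big)+\ell(\xi+\zeta_1)^2+\ell(\xi+\zeta_2)^2\Big\}.
\end{equation}
Since $\xi+\zeta_1=-(\eta+\zeta_2)$, both sides are symmetric in $\xi,\eta$ and in $\zeta_1,\zeta_2$. So assume $a\le b$ and $d_1\le d_2$.

If $d_2\le b/4$, view $\Omega$ as a second difference of $G$ at $\eta$ with steps $\zeta_1,\zeta_2$. Then $|\Omega|\le Cd_1d_2b^{-2s}$, which gives the first term of \eqref{Qm}. Otherwise $b^s/d_2^s\le4^s$, and we write
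$$
\Omega=\big(G(\xi)-G(\xi+\zeta_1)\big)+\big(G(\eta)-G(\eta+\zeta_1)\big).
$$
If $d_1\le a/2$, this is at most $Cd_1a^{1-2s}$, and the left side of \eqref{Qm} is at most $C\ell(\zeta_1)\ell(\xi)$. If $d_1>a/2$, we use
$$
|\Omega|\le C\big(\ell(\xi)^2+\ell(\xi+\zeta_1)^2+\ell(\xi+\zeta_2)^2\big),
$$
together with $a^s/d_1^s\le2^s$ and $\ell(\xi)^2a^s/d_1^s\le2\ell(\xi)\ell(\zeta_1)$. This proves \eqref{Qm}.

For fixed $\alpha,\beta$, the kernel of $Q$ as a bilinear form in $(f_v,f_w)$ is therefore bounded by a sum of functions of $(\zeta_1,\zeta_2)$ of three types:
$$
\ell(\zeta_1)\ell(\zeta_2)|\alpha||\beta|,\qquad
\ell(\zeta_1)\big((\ell|f_\alpha|)*|f_\beta|\big)(-\zeta_1-\zeta_2),\qquad
\int\ell(\theta)^2|f_\alpha(\theta-\zeta_1)||f_\beta(-\theta-\zeta_2)|\,d\theta .
$$
Each has $L^2$ norm at most $\|\ell\|_2^2|\alpha||\beta|$, the second by Young's inequality and the third by Minkowski's. This proves \eqref{Qb}.

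\smallskip\noindent$\bullet$ \emph{Estimate of the trace.} With $u(\theta):=|\theta|^2\mu(\theta)\in L^1$, the Fourier transform of $(1-K)\Delta K$ is
$$
\int\mu(\zeta)\big(u(\theta-\zeta)-u(\theta)\big)\,d\zeta .
$$
On $|\zeta|\le\ip\theta/2$ the linear Taylor term integrates to zero, and the remainder is at most $C\mu(\theta)u(\zeta)$. On $|\zeta|>\ip\theta/2$ we have $\mu(\zeta)\le C\mu(\theta)$ and $u(\theta)\mu(\zeta)\le4\mu(\theta)u(\zeta)$. So the transform is $O(\mu(\theta))$, and \eqref{trb} follows from \eqref{bracket}.
\end{proof}

\begin{lemma}\label{le:div}
Suppose the landmarks lie in a ball of radius $\rho\ge1$. Then, for every $r\ge1$,
\begin{equation}\label{tau}
B\mu\le C\rho^D,\qquad\tau:=\int\ip\xi^{-2}B\mu\le C\rho^Dr^D+Nr^{-2}.
\end{equation}
If moreover $N\ge C\rho^D$, then $\kappa(q)\ge c\rho^{-D-2}$.
\end{lemma}
\begin{proof}
Center the ball at the origin. Let $\chi_\rho=\chi(\cdot/\rho)$, where $\chi$ is a fixed test function equal to $1$ on the ball of radius $2$. Since $\ip{\xi+\theta}\le2\ip\xi\ip\theta$,
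$$
B(\xi)\le\|\chi_\rho e^{-i\xi\cdot x}\|_\cH^2\le C\ip\xi^{2s}\|\chi_\rho\|_\cH^2\le C\ip\xi^{2s}\rho^D .
$$
This is the first bound. The second follows by splitting the integral at $|\xi|=r$.

Now test $\dv_q$ on the dilation $w(x)=\chi_\rho(x)\,x$, for which $\|w\|^2\le C\rho^{D+2}$. We have $\delta(w)=DN$ and $m(w)=D[x\cdot\nabla K]$. The Fourier transform of $x\cdot\nabla K$ is
$$
-D\mu-\xi\cdot\nabla\mu=(2s-D)\mu-2s\ip\xi^{-2}\mu .
$$
By \eqref{bracket},
\begin{equation}\label{dil}
\dv_q(w)=-n\sigma+Ds\,\tau,\qquad\sigma:=s-1-\tfrac D2>0 .
\end{equation}
Fix $r$ with $sr^{-2}\le\sigma/4$. If $N\ge C\rho^D$ with $C$ large, then \eqref{tau} gives $s\tau\le\sigma N/2$. Hence $\dv_q(w)\le-n\sigma/2$, and $\|\dv_q\|^2\ge cn^2\rho^{-D-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bessel}]
Theorem~\ref{th:scal} and Lemma~\ref{le:mult} give $|\Scal+n^2\kappa|\le CN$. By \eqref{mario}, \eqref{Tb} and \eqref{Qb}, $R(\alpha,\beta)$ is the value at $(\alpha,\alpha,\beta,\beta)$ of a 4-linear form of norm at most $C$. In particular $|\Scal|\le Cn^2$, so $\kappa\le C$ and the mean of $\mathcal K$ is $-\kappa+O(1/N)$.

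It also follows that the curvature of the plane spanned by the first two columns of a matrix in $SO(n)$ is a $C$-Lipschitz function of that matrix, for the Hilbert--Schmidt distance. We now apply the concentration inequality of Gromov and Milman \cite{GM}, \cite[Theorem~5.17]{Me}: for $n\ge3$, a 1-Lipschitz function on $SO(n)$ differs from its mean by $t$ or more on a set of Haar measure at most $2e^{-c_0nt^2}$, with $c_0$ universal. This proves (a).

Under the hypotheses of (b), Lemma~\ref{le:div} gives $\kappa\ge c\rho^{-D-2}$. If $N/\rho^{D+2}$ is large enough, the errors $C/N$ in (a) are at most $\kappa/2$. Then $\Scal<0$, and we conclude by taking $t=\kappa/2$.
\end{proof}
\begin{remark}
Equation \eqref{dil} explains the sign. Spreading out a dense configuration \emph{decreases} the Riemannian volume, at a rate proportional to the dimension $n$, much as the geodesic flow normal to a horosphere does in hyperbolic space. The rate is positive precisely because $s>\frac D2+1$.
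\end{remark}

\subsection{Landmarks on the real line}
For $D=1$ the typical curvature depends asymptotically only on the distribution of the landmarks.
\begin{proposition}\label{pr:line}
Let $q_N\in\cL^N(\R)$ be configurations in a fixed bounded interval, whose empirical measures converge weakly to $\varpi$. Then the curvature of a random 2-plane at $q_N$ converges in probability to
$$
\big(s-\tfrac32\big)^2\iint K''(x-y)\,d\varpi(x)\,d\varpi(y)<0 .
$$
\end{proposition}
\begin{proof}
Write $\delta(\zeta)$ and $m(\zeta)$ for the values of $\delta$ and $m$ on the field $e^{i\zeta x}$. Then $\delta(\zeta)=i\zeta\sum_ae^{i\zeta q^a}$ and $\kappa=N^{-2}\int\mu\,|\delta-\frac12m|^2d\zeta$. By \eqref{Tf},
$$
m(\zeta)=i\sum_h\int\tilde h(\xi)\tilde h(\eta)\big(\xi\mu(\xi)+\eta\mu(\eta)\big)\,d\eta,\qquad\xi=-\eta-\zeta .
$$
For fixed $\zeta$ the last factor is $(2s-1)\zeta\mu(\eta)+O(\mu(\eta)/\ip\eta)$. By \eqref{cov} the main part contributes $(2s-1)\delta(\zeta)$. By Cauchy--Schwarz and \eqref{tau} the error contributes $O(\sqrt{N\tau})=o(N)$. Hence, pointwise in $\zeta$,
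$$
N^{-1}\big(\delta-\tfrac12m\big)\longrightarrow-\big(s-\tfrac32\big)\,i\zeta\int e^{i\zeta x}d\varpi(x).
$$
By \eqref{Tm} we have $\sqrt\mu\,|\delta-\frac12m|\le CN\ell+C\sum_h(\ell|f_h|)*|f_h|$. By \eqref{tau}, for every $r\ge1$ the $L^2$ norm of the last sum is at most
$$
\sum_h\|\ell f_h\|_1\le N\|\ell\,1_{|\xi|>r}\|_2+O(\sqrt{Nr}),
$$
so it is $o(N)$. Dominated convergence now gives $\kappa\to(s-\frac32)^2\int\mu\,\zeta^2\,|\int e^{i\zeta x}d\varpi|^2d\zeta$, and Theorem~\ref{th:bessel}(a) completes the proof.
\end{proof}

\subsection{Conjugate points}
An upper bound on curvature alone allows a geodesic of length $L$ to have about $nL$ conjugate points, counted with multiplicity. The Hilbert--Schmidt estimate \eqref{Qb} removes the dimension from this count.
\begin{theorem}\label{th:morse}
For every $N$, the Morse index plus the nullity of any geodesic of length $L$ in $\cL^N(\R^D)$ is at most $CL^4e^{CL}$.
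\end{theorem}
By the Morse index theorem, this sum is the number of points of the geodesic conjugate to its initial point, counted with multiplicity.
\begin{proof}
Parametrize the geodesic $q(t)$ by $[0,1]$, and let $p(t)\in H^D$ be its velocity, so that $|p|=L$. Let $J$ vanish at both ends. We differentiate the energy $\frac12\int\dot q^T\bK^{-1}\dot q$ twice along the linear variation $q+\epsilon J$ and complete the square. The result is the index form
$$
I(J)=\int_0^1\Big(\big|\dot J-\sD(J,p)\big|^2-\tfrac12Q(J,J;p,p)\Big)dt,
$$
where $\dot J$ is the derivative in coordinates.

Let $\Phi_t:T_{q(0)}\cL\to T_{q(t)}\cL$ be the propagator of the linear equation $\dot J=\sD(J,p)$. Its solutions satisfy
$$
\tfrac d{dt}|J|^2=2\ip{J,\sD(J,p)}-T(p;J,J),
$$
so $\|\Phi_t^{\pm1}\|\le e^{CL}$ by \eqref{Tb}. Substitute $J=\Phi_ty(t)$, and give the space of paths $y$ in $T_{q(0)}\cL$ that vanish at both ends the norm $\|y\|^2=\int|\dot y|^2$. Then
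$$
I(J)\ge e^{-CL}\|y\|^2-\mathcal C(y,y),\qquad\mathcal C(y,y'):=\tfrac12\int_0^1Q(\Phi_ty,\Phi_ty';p,p)\,dt .
$$
Each evaluation $y\mapsto y(t)$ has norm at most $1$, so \eqref{Qb} gives $\|\mathcal C\|_\HS\le CL^2e^{CL}$. If $I\le0$ on a subspace with orthonormal basis $y_1,\dots,y_k$, then $\mathcal C(y_i,y_i)\ge e^{-CL}$ for each $i$. Hence $k\le e^{2CL}\|\mathcal C\|_\HS^2$.
\end{proof}

\section{Curvature for the Gaussian Kernel}\label{s:gauss}
In this section $K$ is of type (G) and $D\ge2$. The last terms of \eqref{scal} are no longer $O(N)$, and we must find the sign of their sum.

\subsection{The sign of scalar curvature}
\begin{theorem}\label{th:gauss}
If the landmarks lie in a ball of radius $\rho\ge1$ and $N\ge C\rho^D$, then
$$
\Scal\le-cN\exp\Big(c\min\big\{N^{1/D},\,N^{2/D}/\rho^2\big\}\Big).
$$
\end{theorem}

\begin{notation}
Put $X:=-[\Delta K]$, $Y:=[K^2]$ and $Z:=-[K\Delta K]$. The Fourier transform of $K^2$ is $\mu_2:=2^{-D/2}e^{|\xi|^2/4}\mu$, and $-K\Delta K=\frac D2K^2-\frac14\Delta(K^2)$. Thus
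\begin{equation}\label{XYZ}
X=\int|\xi|^2B\mu,\qquad Y=\int B\mu_2\ge2^{-D/2}N,\qquad Z=\int\Big(\frac D2+\frac{|\xi|^2}4\Big)B\mu_2 .
\end{equation}
For $\varphi\in H$ define operators on $H$ by $\sL^i_\varphi\psi:=\varphi\,\partial_i\psi$ and $\sM^i_\varphi\psi:=\psi\,\partial_i\varphi$, the products being restricted to the landmarks. From the definition of $T$,
\begin{equation}\label{TL}
T(\varphi e_i;\psi e_j,he_k)=\delta_{jk}\big(\ip{h,\sL^i_\varphi\psi}+\ip{\psi,\sL^i_\varphi h}\big).
\end{equation}
Let $W:=\sum_{i,\varphi}\|\sL^i_\varphi-\sM^i_\varphi\|_\HS^2$.
\end{notation}

\begin{lemma}\label{le:gauss}
For every configuration, $W\le2DY$, $|T|^2=2DZ+O(Y)$, and
$$
\Scal=-\|\dv_q\|^2-2DX-\tfrac{D-1}2\,Z+O(Y).
$$
\end{lemma}
\begin{proof}
Extend the basis of $H$ to an orthonormal basis of $\cH$. The added functions vanish at the landmarks. Summing over the extended basis, we have $Z=\sum_i\sum_{\varphi,\psi}\|\varphi\partial_i\psi\|_q^2$. Write $Z=Z_0+Z_1$, where $Z_0$ collects the terms with $\psi\in H$. Then $Z_0=\sum\|\sL\|_\HS^2=\sum\|\sM\|_\HS^2$; here and below such sums run over $i$ and a basis of $H$. Summing Wronskians over the extended basis gives
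$$
W+2Z_1=\sum_i\sum_{\varphi,\psi}\|\varphi\partial_i\psi-\psi\partial_i\varphi\|_q^2=2\big[|\nabla K|^2-K\Delta K\big]=2DY,
$$
because $|\nabla K|^2-K\Delta K=DK^2$ for the Gaussian. So $W$ and $Z_1$ are $O(Y)$.

Next we compute traces, using the values at the landmarks as coordinates on $H$. The matrix of $\sM^i_\varphi$ is diagonal with entries $\partial_i\varphi(q^a)$. The matrix of $\sL^i_\varphi$ is a matrix independent of $\varphi$, with its $a$-th row multiplied by $\varphi(q^a)$. By \eqref{cov}, $\sum_\varphi\varphi(q^a)\partial_i\varphi(q^a)=\partial_iK(0)=0$. By Bessel's inequality, $\sum_\varphi(\partial_i\varphi(q^a))^2\le-\partial_i^2K(0)=1$. Hence
$$
\sum\tr(\sL\sM)=0,\qquad0\le\sum\tr\sM^2\le DN,\qquad\sum\tr\sL^2=\sum\tr(\sL-\sM)^2-\sum\tr\sM^2=O(Y).
$$
Now insert \eqref{TL} into the definitions of $|T|^2$ and $\Theta$, and use $\sL^i_\varphi\psi=\sM^i_\psi\varphi$. We obtain
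\begin{align*}
|T|^2&=D\sum\|\sL+\sL^*\|_\HS^2=2DZ_0+2D\sum\tr\sL^2=2DZ+O(Y),\\
\Theta&=\sum\big(\ip{\sL,\sM}_\HS+2\tr(\sL\sM)+\tr\sM^2\big)=Z_0-\tfrac12W+O(N)=Z+O(Y).
\end{align*}
Since $[(1-K)\Delta K]=Z-X$, the lemma follows from \eqref{scal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
Center the ball at the origin. The complex span of the functions $f_h$ has the basis $\sqrt\mu\,e^{-i\xi\cdot q^a}$. These are eigenfunctions of $\partial_k+\xi_k/2$, with eigenvalues $-iq^a_k$. So the trace of $\sum_k(\partial_k+\xi_k/2)^2$ on this span is $-\sum_a|q^a|^2$. The operator $\xi_k\partial_k+\partial_k\xi_k$ is skew-adjoint, so taking real parts gives
$$
\sum_h\|\nabla f_h\|_2^2=\tfrac14X+\sum_a|q^a|^2\le\tfrac14X+N\rho^2 .
$$
The $f_h$ are orthonormal, and the $N$ lowest eigenvalues of $-\Delta+\omega^2|\xi|^2$ add up to at least $c\,\omega N^{1+1/D}$. Hence $\sum_h\|\nabla f_h\|_2^2+\omega^2X\ge c\,\omega N^{1+1/D}$ for all $\omega>0$. Optimizing in $\omega$ and putting $x:=X/N$, we get $x(x+4\rho^2)\ge cN^{2/D}$, and therefore
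$$
x\ge c\min\big\{N^{1/D},\,N^{2/D}/\rho^2\big\}.
$$
Under the probability measure $B\mu/N$ the variable $|\xi|^2$ has mean $x$, and it is positively correlated with its increasing function $e^{|\xi|^2/4}$. By \eqref{XYZ} and Jensen's inequality,
$$
Z\ge\tfrac x4\,Y,\qquad Y\ge2^{-D/2}Ne^{x/4}.
$$
If $N/\rho^D$ is large then so is $x$, and Lemma~\ref{le:gauss} gives $\Scal\le-Y$.
\end{proof}

\subsection{Persistence of positive curvature}
Although the average curvature is very negative, Theorem~\ref{th:bessel} fails for the Gaussian kernel. The reason is that a bounded number of directions can carry a fixed share of all the curvature. We show this in the ``flat limit'' familiar from kernel interpolation \cite{DF}.

\begin{theorem}\label{th:persist}
There are $c>0$ and $N_0$ with the following property. If $N\ge N_0$, the real numbers $x_1,\dots,x_N$ are distinct, and $q^a=\epsilon x_ae_1$ with $\epsilon>0$ small enough, then $p_+(q)\ge c$ and $p_-(q)\ge c$.
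\end{theorem}
\begin{proof}
Let $\lambda$ be the largest eigenvalue of the quadratic form $g\mapsto-\sum g_ag_bK^{ab}\Delta K^{ab}$ on $H$, whose trace is $Z$. Let $h$ be a corresponding unit eigenvector. Put $U:=[K(\Delta K)^2]+[K^2\Delta^2K]$, a sum of two nonnegative terms.

\smallskip\noindent$\bullet$ \emph{Orders of magnitude.} As $\epsilon\to0$, the divided differences of $x\mapsto e^{-ix\xi_1}$ at the points $\epsilon x_a$ converge to $(-i\xi_1)^j/j!$, $j<N$, and they are bounded by $|\xi_1|^j/j!$. So all the quadratic forms considered here converge to the corresponding forms on polynomials of degree less than $N$. An orthonormal basis of the latter is given by the Hermite polynomials $(-i)^j\mathrm{He}_j(\xi_1)/\sqrt{j!}$.

Let $c_j(t)$ be the mean of $\mathrm{He}_j^2/j!$ under the centered normal law of variance $t$, whose characteristic function is $K^t$. Mehler's formula $\sum_jr^j\mathrm{He}_j(\xi)^2/j!=(1-r^2)^{-1/2}e^{r\xi^2/(1+r)}$ gives $\sum_jc_j(t)r^j=\big((1-r)(1-(2t-1)r)\big)^{-1/2}$. That is,
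$$
c_j(t)=\sum_{k=0}^ja_ka_{j-k}(2t-1)^k,\qquad a_k:=4^{-k}\binom{2k}k\asymp(k+1)^{-1/2}.
$$
Thus $[\,|x|^{2k}K^t]\to(-2\partial_t)^k\sum_{j<N}c_j(t)$. Recall that $-K\Delta K=(D-|x|^2)K^2$. Testing the form on the last Hermite polynomial gives $\liminf\lambda\ge Dc_{N-1}(2)+2c'_{N-1}(2)$. For small $\epsilon$ we conclude that
\begin{equation}\label{orders}
\lambda\asymp Z\asymp3^N\sqrt N,\qquad Y\le CZ/N,\qquad X\le CN^2,\qquad U\le CN^25^N .
\end{equation}
From now on $o(\cdot)$ refers to $N\to\infty$.

\smallskip\noindent$\bullet$ \emph{The second moment of $R$.} We claim that $\E R^2\le CZ^2$. By \eqref{TL},
$$
m(\varphi e_i)=2D\tr\sL^i_\varphi=2D\tr(\sL^i_\varphi-\sM^i_\varphi)+2D\,\delta(\varphi e_i),
$$
so $|m|^2\le C(NW+N^2)\le CZ$. For a bilinear map $b$ with values in a Hilbert space, the $L^4$ norms of $b(\alpha,\beta)$ and $b(\alpha,\alpha)$ are at most $C(\|b\|_\HS+\|\sum_jb(E_j,E_j)\|)$, by Gaussian hypercontractivity \cite[Chapter~5]{J}. Applied to $\sD$ and $\sF$, whose traces are $\nu$ and $m/2$, this bounds the $L^2$ norms of $R_2,R_3,R_4$ by $CZ$.

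For $R_1$, define $P(\alpha,v)\in V$ and a 4-linear form $P_2$ by
$$
\ip{P(\alpha,v),f}:=\sum_a\alpha_a\cdot(v\cdot\nabla f)(q^a),\qquad P_2(\alpha,\beta,v,w):=\sum_a\alpha_a\cdot\big(\nabla^2\beta(v,w)\big)(q^a).
$$
Expanding the definition of $Q$ gives
$$
Q(v,w;\alpha,\beta)=\ip{P(\alpha,v),P(\beta,w)}+\ip{P(\alpha,w),P(\beta,v)}+P_2(\alpha,\beta,v,w)+P_2(\beta,\alpha,v,w).
$$
We have $\|P\|_\HS^2=DZ$ and $\sum_jP(E_j,E_j)=\delta$, so the terms in $P$ have $L^2$ norm at most $CZ$. Also $\|P_2\|_\HS^2\le D[K^2\Delta^2K]\le DU$. The terms of $R_1$ in $P_2$ are bounded by $\|P_2\|_\HS|\alpha|^2|\beta|^2$, which has $L^2$ norm at most $CN^2\sqrt U=o(Z)$. This proves the claim.

\smallskip\noindent$\bullet$ \emph{A direction of large positive Ricci curvature.} Let $z:=he_2$ and $S:=\sum_\varphi\|\varphi\partial_1h\|_q^2$. As inequalities between matrices indexed by $a,b$,
$$
\lambda\,h(q^a)h(q^b)\le-K^{ab}\Delta K^{ab},\qquad\sum_\varphi\partial_1\varphi(q^a)\partial_1\varphi(q^b)\le-\Delta K^{ab}.
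$$
The Schur product theorem gives $\sum_\varphi\|h\partial_1\varphi\|_q^2\le U/\lambda$. Also $\sum_\varphi\|\varphi\partial_1h-h\partial_1\varphi\|_q^2\le W$. Therefore $S\le2W+2U/\lambda=o(Z)$.

We now compute $\Ric(z,z)=\E R(z,\beta)$. On the first axis, $\partial_jK=0$ for $j\ge2$ and $\partial_2\partial_jK=-\delta_{2j}K$. By \eqref{cov}, the three terms of $R_1$ have means
\begin{align*}
\tfrac12\E Q(\beta,\beta;z,z)&=\sum_{a,b}h_ah_b(1-K^{ab})\Delta K^{ab}\ge\lambda-X,\\
\tfrac12\E Q(z,z;\beta,\beta)&=D\sum_{a,b}A_{ab}K^{ab}h(q^a)h(q^b)-D\sum_ah(q^a)^2\ge-DN,\\
-\E Q(z,\beta;z,\beta)&=\sum_bh(q^b)^2-\sum_b\ip{h,\,h\,K(\cdot-q^b)}\ge-N\sqrt Y .
\end{align*}
Here we used $|h|\le1$ pointwise, the Schur product theorem, and $\|h\varphi\|_q^2\le[K^2]=Y$ for unit $\varphi\in H$.

Next, $\sD(z,\cdot)=0$. The vector $\sD(\beta,z)$ lies in $He_2$ and $\sF(z,\beta)$ lies in $He_1$, so they are orthogonal. Hence, by \eqref{TL},
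$$
\E(R_2+R_3+R_4)=\ip{\nu-\tfrac12m,\sF(z,z)}-\tfrac12\sum_{\varphi,\psi}\big(\ip{h,\varphi\partial_1\psi}+\ip{\psi,\varphi\partial_1h}\big)^2 .
$$
The last sum is at most $(\sqrt\lambda+\sqrt S)^2$. Moreover $|\sF(z,z)|^2=\sum_\varphi\ip{h,\varphi\partial_1h}^2\le S$, and $|\nu-\frac12m|\le C\sqrt Z$. Altogether, by \eqref{orders},
$$
\Ric(z,z)\ge\tfrac12\lambda-o(Z)\ge cZ .
$$

\noindent$\bullet$ \emph{Conclusion.} The variable $\theta:=\ip{\alpha,z}$ is standard normal, and $\E[R\,|\,\theta]=\Scal+(\theta^2-1)\Ric(z,z)$. Since $|\Scal|\le CZ$, this exceeds $Z$ whenever $|\theta|$ exceeds a constant. So the positive part of $R$ has mean $\E R_+\ge cZ$. Lemma~\ref{le:gauss} and \eqref{orders} give $\E R_-\ge-\Scal\ge cZ$. By Cauchy--Schwarz, $p_\pm\ge(\E R_\pm)^2/\E R^2\ge c$.
\end{proof}

\section{Landmark geometry with widely separated points}\label{s:sparse}
When the landmarks are far apart the first sum in \eqref{scal2} dominates, and it is positive because the tails of our kernels are subharmonic.

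\begin{theorem}\label{th:sparse}
Let $K$ be of type (B) or (G), and let $D\ge1$. There is $d_0$ such that the following holds for every $d\ge d_0$, with positive constants $c_d,C_d$ independent of $N$. If the distance from each landmark to its nearest neighbor lies in $[d,\frac54d]$, then
$$
\Scal\ge c_dN,\qquad p_+(q)\ge1-C_d/N .
$$
\end{theorem}
\begin{proof}
Let $\varepsilon$ be the supremum of $\sum_{b\ne a}(|K^{ab}|+|\nabla K^{ab}|+|\nabla^2K^{ab}|)$ over all $a$ and all configurations with mutual distances at least $d$. Let $\vartheta$ be the minimum of $\Delta K$ on $d\le|x|\le\frac54d$.

For type (B), the asymptotics of the modified Bessel functions show that $K$ and its first two derivatives are $O(r^{s-(D+1)/2}e^{-r})$ as $r=|x|\to\infty$, and that $\Delta K$ is asymptotic to a positive multiple of this function. A packing argument gives $\varepsilon\le e^{-d(1+o(1))}$, while $\vartheta=e^{-\frac54d(1+o(1))}$. For type (G) we have $\Delta K=(r^2-D)K$, so $\varepsilon\le e^{-\frac12d^2(1+o(1))}$ and $\vartheta=e^{-\frac{25}{32}d^2(1+o(1))}$. In both cases, for large $d$,
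$$
\varepsilon\le\tfrac12,\qquad\varepsilon^2=o(\vartheta),\qquad\sum_{a\ne b}\Delta K^{ab}\ge N\vartheta .
$$

For an array with at least two indices, let $\|\cdot\|_\loc$ be the largest sum of absolute values obtained by fixing one index and summing over the others. This norm is submultiplicative when one index of an array is contracted with one index of another. We have $\|\bK-I\|_\loc\le\varepsilon$, so power series give $\|\bK^{\pm1/2}\|_\loc\le2$ and $\|A-I\|_\loc\le2\varepsilon$.

Use the orthonormal basis of $H^D$ whose momenta are the columns of $\bK^{-1/2}$; its velocities are the columns of $\bK^{1/2}$. In this basis $\|T\|_\loc+\|Q\|_\loc\le C\varepsilon$, since the same holds for the coordinate derivatives of the cometric. It follows that $|T|^2$, $\Theta$, $|m|^2$ and $|\nu|^2$ are $O(N\varepsilon^2)$. So is $[(1-K)\Delta K]$, in which only off-diagonal entries of $A$ occur. By \eqref{scal2},
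$$
\Scal=\sum_{a\ne b}\Delta K^{ab}+O(N\varepsilon^2)\ge\tfrac12N\vartheta .
$$
By \eqref{mario}, $R=\sum b_{ijkl}\alpha_i\alpha_j\beta_k\beta_l$ in this basis, with $\|b\|_\loc\le C\varepsilon$. In the Wick expansion of the variance of $R$, each of the finitely many pairings links an index of one copy of $b$ to an index of the other. Fixing that index first, we see that the pairing contributes at most $n\|b\|_\loc^2$. So the variance is at most $CN\varepsilon^2$, and Chebyshev's inequality gives $\mathbb P(R\le0)\le C\varepsilon^2/(N\vartheta^2)$.
\end{proof}

\section{Conclusions}
The prevalence of positive curvature on landmark space is governed by the density of the points and by the kernel. For Sobolev metrics and many landmarks in a bounded region, which is the usual situation when a shape is sampled finely, positive curvature is exponentially rare. Almost every plane then has curvature close to the negative number $-\|\dv_q\|^2/n^2$. Refining the sampling cannot make the Morse index of geodesics of bounded length grow without bound. For the same metrics and sparse landmarks, almost every plane is positively curved. The Gaussian kernel also has negative average curvature at high density when $D\ge2$, but both signs can keep a definite share of the planes.

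Several questions remain. We have not located the density at which the sign changes, and for the Bessel kernels we do not know whether the condition $N\ge C\rho^{D+2}$ can be weakened to $N\ge C\rho^D$. For the Gaussian kernel we have not determined $p_+$ for general dense configurations, nor treated dense configurations with $D=1$. Theorem~\ref{th:scal} holds with the same proof for the Cauchy kernel, but our estimates do not cover it. Finally, it would be useful to know the true growth in $L$ of the bound in Theorem~\ref{th:morse}.

\begin{thebibliography}{99}
\bibitem{A} V.~I. Arnold. Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits. \emph{Ann. Inst. Fourier}, 16:319--361, 1966.
\bibitem{B} A.~L. Besse. \emph{Einstein Manifolds}. Springer, 1987.
\bibitem{DF} T.~A. Driscoll and B.~Fornberg. Interpolation in the limit of increasingly flat radial basis functions. \emph{Comput. Math. Appl.}, 43:413--422, 2002.
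\bibitem{GM} M.~Gromov and V.~D. Milman. A topological application of the isoperimetric inequality. \emph{Amer. J. Math.}, 105:843--854, 1983.
\bibitem{HPS} K.~Habermann, S.~C. Preston, and S.~Sommer. Characterization of geodesic completeness for landmark space. Preprint, 2025.
\bibitem{HS} K.~Habermann and S.~Sommer. Stochastic completeness for landmark space. arXiv:2606.02570, 2026.
\bibitem{IS} S.~Ishida and A.~Suri. Ricci curvature for fluid models on the torus via Zeitlin's quantization. arXiv:2609.01259, 2026.
\bibitem{J} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{JM} S.~C. Joshi and M.~I. Miller. Landmark matching via large deformation diffeomorphisms. \emph{IEEE Trans. Image Process.}, 9:1357--1370, 2000.
\bibitem{KP} T.~Kato and G.~Ponce. Commutator estimates and the Euler and Navier--Stokes equations. \emph{Comm. Pure Appl. Math.}, 41:891--907, 1988.
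\bibitem{KLMP} B.~Khesin, J.~Lenells, G.~Misio\l ek, and S.~C. Preston. Curvatures of Sobolev metrics on diffeomorphism groups. \emph{Pure Appl. Math. Q.}, 9:291--332, 2013.
\bibitem{L} A.~M. Lukatskii. Curvature of the group of measure-preserving diffeomorphisms of the $n$-dimensional torus. \emph{Siberian Math. J.}, 25, 1984.
\bibitem{Me} E.~S. Meckes. \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press, 2019.
\bibitem{MMM} M.~Micheli, P.~W. Michor, and D.~Mumford. Sectional curvature in terms of the cometric, with applications to the Riemannian manifolds of landmarks. \emph{SIAM J. Imaging Sci.}, 5:394--433, 2012.
\bibitem{MMM2} M.~Micheli, P.~W. Michor, and D.~Mumford. Sobolev metrics on diffeomorphism groups and the derived geometry of spaces of submanifolds. \emph{Izv. Math.}, 77(3), 2013.
\bibitem{MP} G.~Misio\l ek and S.~C. Preston. Fredholm properties of Riemannian exponential maps on diffeomorphism groups. \emph{Invent. Math.}, 179:191--227, 2010.
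\bibitem{Y} L.~Younes. \emph{Shapes and Diffeomorphisms}. Springer, 2010.
\end{thebibliography}
\end{document}
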